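\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsfonts}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\h}{\mathcal H}
\newcommand{\kk}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\x}{\underline{x}}
\newcommand{\B}{\operatorname{Bor}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Haviland's theorem for operator polynomials]
{A short proof of Haviland's theorem for operator polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cimpri\v c and Zalar showed that a linear map from operator polynomials to
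self-adjoint operators has a representing measure on a closed set
$X\subseteq\RR^d$ if it is completely positive with respect to $X$. Their proof
rests on a version of Arveson's extension theorem and on an operator-valued
Riesz representation theorem. We give a proof that uses neither. One separation
argument shows that the map is a limit of finite sums of compressed point
evaluations, and weak$^*$ compactness of scalar measures then yields the
representing measure. We also derive their results for compact sets directly
from the scalar Positivstellens\"atze.
\end{abstract}

\subjclass[2020]{44A60, 47A57, 46G10}

\maketitle

\section{Introduction}

Write $\RR[\x]=\RR[x_1,\ldots,x_d]$ and fix a closed set $X\subseteq\RR^d$. The
\textit{moment problem} on $X$ is to recognize the linear functionals on
$\RR[\x]$ that are integrals over $X$. The classical answer is the following,
see \cite[Theorem 3.1.2]{Mar}.

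\begin{theorem}[Haviland]\label{hav}
A linear functional on $\RR[\x]$ is integration against a positive Borel measure
on $X$ if and only if it is non-negative on every polynomial that is
non-negative on $X$.
\end{theorem}

On compact sets fewer polynomials need to be tested. For $S\subseteq\RR[\x]$ let
$K_S$ be the set of points where all elements of $S$ are non-negative. A
\textit{quadratic module} is a set $M\subseteq\RR[\x]$ that contains $1$ and is
closed under sums and under multiplication by squares. It is
\textit{archimedean} if for each $p\in\RR[\x]$ some $N\in\NN$ satisfies
$N\pm p\in M$. Let $T_S$ be the smallest quadratic module that contains $S$ and
is closed under products. For the next result see \cite[Chapters 5 and 6]{Mar}.

\begin{theorem}\label{psatz}
Let $M\subseteq\RR[\x]$ be a quadratic module and $S\subseteq\RR[\x]$ a finite set.
\begin{enumerate}
\item \textup{(Putinar \cite{Put}, Jacobi \cite{Jac})} If $M$ is archimedean, it
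contains every polynomial that is strictly positive on $K_M$.
\item \textup{(Schm\"udgen \cite{Sch91})} If $K_S$ is compact, then $T_S$ is
archimedean.
\end{enumerate}
\end{theorem}

Cimpri\v c and Zalar \cite{CZ} carried this theory over to linear maps
$$L\colon\RR[\x]\otimes B(\h)_h\to B(\kk)_h,$$
where $\h$ and $\kk$ are arbitrary real Hilbert spaces and $B(\cdot)_h$ denotes
the bounded self-adjoint operators. Their main result, \cite[Theorem 4]{CZ},
says that $L$ has a representing measure on $X$ if it is completely positive
with respect to $X$. The purpose of this note is to give a simpler proof of it.

The case of scalar coefficients goes back to Schm\"udgen
\cite[Proposition 2.1]{Sch87}, and Bisgaard \cite{Bis} showed that positivity
alone is not enough. The proof in \cite{CZ} first establishes a real version of
the Arveson--Powers extension theorem \cite{Arv,Pow}. It then extends $L$ to
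continuous functions of polynomial growth, applies an operator-valued Riesz
theorem to those of compact support, and returns to polynomials by a cut-off
argument. For $\kk=\RR$ the extension theorem of M.~Riesz suffices. Di Dio and
Langer \cite{DL} gave a detailed account of that step for matrix coefficients,
and Langer \cite{Lan2} used it for functionals on polynomials with coefficients
in a directed preordered space. For general $\h$ and $\kk$ we know of no proof
other than the original one.

The difficulty is one of coherence. Theorem \ref{hav} gives a measure for each
functional $p\mapsto\ip{L(p\otimes A)u}{u}$ with $A\succeq0$. These measures are
not unique, and they have to be chosen linearly in $A$ and quadratically in $u$;
compare \cite[Section 4]{DL} and \cite[Section 3]{Lan1}. Our approach is to
approximate $L$ by maps $F\mapsto\sum_kV_k^*F(a_k)V_k$. For these a coherent
choice is given by a formula, and coherence survives in the limit.

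Both steps adapt classical ideas. Separating a completely positive map from a
cone, with the separating functional read as a matrix, is the device of Arveson
\cite[Section 1.2]{Arv} and of Effros and Winkler \cite{EW}. It becomes very
short when the cone is generated by point evaluations. Passing to the limit in
moments goes back to Helly and to Fr\'echet and Shohat \cite{FS}, and Stochel
\cite{Sto} did it by weak$^*$ compactness.

Section \ref{secmeas} recalls the definitions and translates them into scalar
terms. Section \ref{sechav} proves the main result, Theorem \ref{main}, without
using Theorem \ref{hav} or \ref{psatz}. Only matrices of size at most $\dim\kk$
occur, so \cite[Theorem 3]{CZ} needs no separate argument. Section \ref{secsch}
is a supplement, in which \cite[Theorems 5 and 6]{CZ} are deduced from Theorems
\ref{hav} and \ref{psatz}.

\section{Scalar and operator-valued measures}\label{secmeas}

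As in \cite{CZ}, Hilbert spaces are real and of any dimension. We write
$\PP=\RR[\x]\otimes B(\h)_h$, we denote the identity operator by $I$, and
$\LL(\cdot,\cdot)$ stands for bounded linear maps. A set function
$$m\colon\B(X)\to\LL(B(\h)_h,B(\kk)_h)$$
on the Borel subsets of $X$ is a \textit{non-negative operator-valued measure} if
$$m_{A,u}(\Delta):=\ip{m(\Delta)(A)u}{u}$$
is a finite positive measure for all $A\succeq0$ and $u\in\kk$. This agrees with
\cite[Section 2]{CZ}, because the supremum of a bounded increasing sequence of
self-adjoint operators is its weak limit. We say that $m$ \textit{represents} a
linear map $L\colon\PP\to B(\kk)_h$ if for all $p\in\RR[\x]$ and $A\succeq0$
there is a constant $c$ such that
\begin{equation}\label{rep}
\int|p|\,dm_{A,u}\le c\|u\|^2
\quad\text{and}\quad
\int p\,dm_{A,u}=\ip{L(p\otimes A)u}{u}
\qquad(u\in\kk).
\end{equation}
The first condition is integrability in the sense of \cite[Remark 4]{CZ}, and
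the second says that $L(p\otimes A)=\int p\otimes A\,dm$. These tensors span
$\PP$, so \eqref{rep} means exactly that $L(F)=\int F\,dm$ for all $F\in\PP$.

We shall build $m$ from its matrix coefficients in the usual way; compare
\cite[Theorem 2]{Ber}.

\begin{proposition}\label{assemble}
Let $L\colon\PP\to B(\kk)_h$ be linear. Suppose that finite signed Borel
measures $\mu_{A,u,v}$ on $X$ are given for $A\in B(\h)_h$ and $u,v\in\kk$, and
that
\begin{enumerate}
\item[(a)] $\mu_{A,u,v}$ is linear in each of $A,u,v$ and symmetric in $u,v$;
\item[(b)] $\mu_{A,u,u}$ is positive when $A\succeq0$;
\item[(c)] each $p\in\RR[\x]$ is $\mu_{A,u,v}$-integrable and
$\int p\,d\mu_{A,u,v}=\ip{L(p\otimes A)u}{v}$.
\end{enumerate}
Then the formula $\ip{m(\Delta)(A)u}{v}=\mu_{A,u,v}(\Delta)$ defines a
non-negative operator-valued measure that represents $L$.
\end{proposition}

\begin{proof}
Since $\|A\|I\pm A\succeq0$, we have
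$$|\mu_{A,u,u}(\Delta)|\le\|A\|\,\mu_{I,u,u}(X)
\le\|A\|\,\|L(1\otimes I)\|\,\|u\|^2.$$
So the symmetric bilinear form $(u,v)\mapsto\mu_{A,u,v}(\Delta)$ comes from a
self-adjoint operator $m(\Delta)(A)$ of norm at most $\|A\|\,\|L(1\otimes I)\|$,
which is linear in $A$. For $A\succeq0$ the measure $m_{A,u}=\mu_{A,u,u}$ is
positive. As $|p|\le1+p^2$, condition (c) gives \eqref{rep} with
$c=\|L((1+p^2)\otimes A)\|$.
\end{proof}

\section{Haviland's theorem}\label{sechav}

We use three textbook facts.
\begin{enumerate}
\item[(F1)] Give a real vector space the weak topology defined by a separating
family $\Phi$ of linear functionals. If $w$ is not in the closure of a convex
cone $C\ni0$, then some finite linear combination $\varphi$ of elements of
$\Phi$ satisfies $\varphi\ge0$ on $C$ and $\varphi(w)<0$
\cite[Theorems 3.4 and 3.10]{RudFA}.
\item[(F2)] The dual of $C_0(X,\RR)$ is the space of finite signed Borel
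measures on $X$ with the total variation norm, and positive functionals
correspond to positive measures \cite[Theorems 2.14 and 6.19]{RudRC}. Its closed
balls are weak$^*$ compact \cite[Theorem 3.15]{RudFA}.
\item[(F3)] Every net has a universal subnet. The image of a universal net under
any map is universal, and a universal net that eventually lies in a compact set
converges \cite[Sections 1.3 and 1.6]{Ped}.
\end{enumerate}

A linear map $L\colon\PP\to B(\kk)_h$ is \textit{$n$-positive on $X$} if
$[L(G_{ij})]\succeq0$ on $\kk^n$ for every symmetric $n\times n$ matrix
$G=[G_{ij}]$ over $\PP$ such that $G(a)\succeq0$ on $\h^n$ for all $a\in X$. The
hypothesis of \cite[Theorem 4]{CZ} is that this holds for every $n$.

Let $\cC$ be the convex cone of all maps given by finite, possibly empty, sums
\begin{equation}\label{atomic}
F\mapsto\sum_kV_k^*F(a_k)V_k,\qquad a_k\in X,\quad V_k\in\LL(\kk,\h).
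\end{equation}

\begin{proposition}\label{dense}
If $L$ is $n$-positive on $X$ for every positive integer $n\le\dim\kk$, then
there is a net $(L_\lambda)$ in $\cC$ such that
$\ip{L_\lambda(F)u}{v}\to\ip{L(F)u}{v}$ for all $F\in\PP$ and $u,v\in\kk$.
\end{proposition}

\begin{proof}
Suppose not. Apply (F1) to the space of all linear maps
$\Lambda\colon\PP\to B(\kk)_h$ and the functionals
$\Lambda\mapsto\ip{\Lambda(F)u}{v}$. We get a finite linear combination
$\varphi$ of these with $\varphi\ge0$ on $\cC$ and $\varphi(L)<0$. Expand the
vectors occurring in $\varphi$ in an orthonormal basis $e_1,\ldots,e_n$ of their
span. Then $n\le\dim\kk$ and
$$\varphi(\Lambda)=\sum_{i,j=1}^n\ip{\Lambda(G_{ij})e_j}{e_i}$$
for some $G_{ij}\in\PP$. The values of $\Lambda$ are self-adjoint, so we may
replace $G_{ij}$ by $\frac12(G_{ij}+G_{ji})$ and assume that $G=[G_{ij}]$ is
symmetric.

Given $a\in X$ and $h_1,\ldots,h_n\in\h$, put $V=\sum_i\ip{\cdot}{e_i}h_i$.
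Evaluating $\varphi$ at the map $F\mapsto V^*F(a)V$ gives
$$\sum_{i,j=1}^n\ip{G_{ij}(a)h_j}{h_i}\ge0.$$
Thus $G\succeq0$ on $X$. Hence $[L(G_{ij})]\succeq0$ and $\varphi(L)\ge0$, a
contradiction.
\end{proof}

The next statement contains \cite[Theorem 4]{CZ}.

\begin{theorem}\label{main}
Let $\h,\kk$ be Hilbert spaces, let $X\subseteq\RR^d$ be closed, and let
$L\colon\RR[\x]\otimes B(\h)_h\to B(\kk)_h$ be a linear map that is $n$-positive
on $X$ for every positive integer $n\le\dim\kk$. Then there is a non-negative
operator-valued measure $m\colon\B(X)\to\LL(B(\h)_h,B(\kk)_h)$ with
$$L(F)=\int F\,dm\qquad\text{for all }F\in\RR[\x]\otimes B(\h)_h.$$
\end{theorem}

\begin{proof}
Take the net $(L_\lambda)$ from Proposition \ref{dense}. By (F3) we may assume
that it is universal. Fix one expression \eqref{atomic} for each element of
$\cC$, and use that of $L_\lambda$ to define
$$\mu^\lambda_{A,u,v}=\sum_k\ip{AV_ku}{V_kv}\,\delta_{a_k},$$
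where $\delta_a$ is the unit mass at $a$. For each $\lambda$ these measures
satisfy (a) and (b) of Proposition \ref{assemble}. For each $p\in\RR[\x]$,
\begin{equation}\label{moments}
\int p\,d\mu^\lambda_{A,u,v}=\ip{L_\lambda(p\otimes A)u}{v}
\longrightarrow\ip{L(p\otimes A)u}{v}.
\end{equation}

Fix $A,u,v$ and a polynomial $q\ge1$. From
$|\ip{AV_ku}{V_kv}|\le\|A\|(\|V_ku\|^2+\|V_kv\|^2)$ we get
$$\|q\,\mu^\lambda_{A,u,v}\|\le
\|A\|\Bigl(\int q\,d\mu^\lambda_{I,u,u}+\int q\,d\mu^\lambda_{I,v,v}\Bigr).$$
The right side converges by \eqref{moments}, so it is eventually bounded. By
(F2) and (F3), the measures $q\,\mu^\lambda_{A,u,v}$ converge weak$^*$ to a
finite signed measure $\nu_q$. Taking $q=1$, we define
$$\mu_{A,u,v}:=\lim_\lambda\mu^\lambda_{A,u,v}.$$
Properties (a) and (b) pass to weak$^*$ limits, so only (c) remains.

For every function $f$ on $X$ with $f/q\in C_0(X,\RR)$, the definition of
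$\nu_q$ gives
\begin{equation}\label{weight}
\lim_\lambda\int f\,d\mu^\lambda_{A,u,v}=\int\frac fq\,d\nu_q.
\end{equation}
This applies to all $f\in C_0(X,\RR)$, and therefore
$\mu_{A,u,v}=q^{-1}\nu_q$. Given $p\in\RR[\x]$, choose
$q=(1+p^2)(1+x_1^2+\cdots+x_d^2)$. Since $X$ is closed, $p/q\in C_0(X,\RR)$.
Hence $p$ is $\mu_{A,u,v}$-integrable, and by \eqref{weight} and \eqref{moments},
$$\int p\,d\mu_{A,u,v}=\int\frac pq\,d\nu_q=\ip{L(p\otimes A)u}{v}.$$
This is (c), and Proposition \ref{assemble} provides $m$.
\end{proof}

\begin{remark}\label{positive}
If $m$ represents $L$ and $F\succeq0$ on $X$, then $L(F)\succeq0$. To see this,
write $F=\sum_kp_k\otimes A_k$ with $A_k\succeq0$, and fix $u\in\kk$ and
$\varepsilon>0$. Split $X$ into countably many non-empty Borel sets $\Delta_l$
on which every $p_k$ varies by at most $\varepsilon$, and pick
$a_l\in\Delta_l$. By \eqref{rep}, the number $\ip{L(F)u}{u}$ is within
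$\varepsilon\sum_km_{A_k,u}(X)$ of
$$\sum_{k,l}p_k(a_l)\,m_{A_k,u}(\Delta_l)
=\sum_l\ip{m(\Delta_l)(F(a_l))u}{u}\ge0.$$
Now let $\varepsilon\to0$.
\end{remark}

For $\kk=\RR$, Theorem \ref{main} and Remark \ref{positive} give
\cite[Theorem 3]{CZ}.

\begin{corollary}
A linear functional $L\colon\PP\to\RR$ is represented by a non-negative measure
$m\colon\B(X)\to\LL(B(\h)_h,\RR)$ if and only if $L(F)\ge0$ whenever
$F\succeq0$ on $X$.
\end{corollary}

\section{The theorems of Putinar and Schm\"udgen}\label{secsch}

On a compact set a measure is determined by its moments, so coherence is
automatic. This use of determinacy is known, see \cite{Bis}. It yields
\cite[Theorem 5]{CZ} without the operator Positivstellensatz employed there.

\begin{theorem}\label{putinar}
Let $M\subseteq\RR[\x]$ be an archimedean quadratic module. For a linear map
$L\colon\PP\to B(\kk)_h$ the following are equivalent:
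\begin{enumerate}
\item $L$ is represented by exactly one non-negative operator-valued measure
on $K_M$.
\item $L(gF^*F)\succeq0$ for all $g\in M$ and $F\in\RR[\x]\otimes B(\h)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Remark \ref{positive}, (1) implies (2). Assume (2) and put
$\ell_{A,u,v}(p)=\ip{L(p\otimes A)u}{v}$. For $A\succeq0$, the choice
$F=A^{1/2}$ shows that $\ell_{A,u,u}\ge0$ on $M$. If $p\ge0$ on $K_M$, then
$p+\varepsilon\in M$ for all $\varepsilon>0$ by Theorem \ref{psatz}, so
$\ell_{A,u,u}(p)\ge0$. By Theorem \ref{hav}, $\ell_{A,u,u}$ is given by a
positive measure on $K_M$.

By polarization, every $\ell_{A,u,v}$ is a linear combination of such
functionals, so it is given by a finite signed measure $\mu_{A,u,v}$. The set
$K_M$ is compact, so this measure is unique by the Stone--Weierstrass theorem.
It therefore inherits linearity and symmetry from $\ell_{A,u,v}$, and
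Proposition \ref{assemble} gives $m$. The same uniqueness determines all the
measures $m_{A,u}$, and hence $m$.
\end{proof}

Let $S_n(\RR[\x])$ be the space of symmetric $n\times n$ matrix polynomials. For
$\G\subseteq S_n(\RR[\x])$ let $K_\G$ be the set of points where all elements of
$\G$ are positive semidefinite. The \textit{preordering} $\T_\G$ is the smallest
subset of $S_n(\RR[\x])$ that contains $\G\cup\{I\}$, is closed under sums and
under $F\mapsto P^TFP$ for $P\in M_n(\RR[\x])$, and whose elements of the form
$gI$, $g\in\RR[\x]$, are closed under products.

The following reduction to scalar inequalities is due to Cimpri\v c
\cite[Proposition 5]{Cim}. We include a short proof.

\begin{proposition}\label{scalar}
If $\G$ is finite, there is a finite set $S\subseteq\RR[\x]$ such that
$K_S=K_\G$ and $T_S\cdot I\subseteq\T_\G$.
\end{proposition}

\begin{proof}
Let $G$ run through $\G$, let $D$ run through the principal submatrices of $G$,
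and let $w$ run through the vectors $e_i\pm e_j$ of the size of $D$, where the
$e_i$ are coordinate vectors and $i=j$ is allowed. Extend $\adj(D)w$ by zeros to
$v\in\RR[\x]^n$, and let $S$ consist of the resulting polynomials $v^TGv$. Then
$K_\G\subseteq K_S$. Moreover
$(v^TGv)I=\sum_i(ve_i^T)^TG(ve_i^T)\in\T_\G$, which gives
$T_S\cdot I\subseteq\T_\G$.

Suppose that $G(a)\not\succeq0$, and take $D$ minimal with $D(a)\not\succeq0$.
All proper principal minors of $D(a)$ are non-negative, so $\det D(a)<0$. Hence
$D(a)^{-1}$ is a non-zero symmetric matrix with non-positive diagonal, and
$w^TD(a)^{-1}w<0$ for some $w=e_i\pm e_j$. For the corresponding $v$,
$$(v^TGv)(a)=(\det D(a))^2\,w^TD(a)^{-1}w<0.$$
Thus $a\notin K_S$.
\end{proof}

We can now recover \cite[Theorem 6]{CZ}. For scalar constraints, assertion (2)
goes back to Scherer and Hol \cite{SH}.

\begin{theorem}\label{schm}
Let $\G\subseteq S_n(\RR[\x])$ be finite and let $K_\G$ be compact.
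\begin{enumerate}
\item $\T_\G$ is archimedean: for each $F\in S_n(\RR[\x])$ some $N\in\NN$
satisfies $NI\pm F\in\T_\G$.
\item If $F\in S_n(\RR[\x])$ is positive definite on $K_\G$, then $F\in\T_\G$.
\item A linear map $L\colon S_n(\RR[\x])\to B(\kk)_h$ with $L(\T_\G)\succeq0$ is
represented by exactly one non-negative operator-valued measure on $K_\G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $S$ from Proposition \ref{scalar}. By Theorem \ref{psatz}, $T_S$ is
archimedean and contains all polynomials that are strictly positive on
$K_{T_S}=K_\G$. Theorem \ref{putinar} with $M=T_S$ gives (3). Since (2) implies
(1) by compactness, it remains to prove (2).

Fix a basis $A_1,\ldots,A_s$ of the real symmetric $n\times n$ matrices with
$\|A_k\|\le1$, and choose $\varepsilon>0$ with $F\succeq s\varepsilon I$ on
$K_\G$. If $P\in M_n(\RR[\x])$ is uniformly close enough on $K_\G$ to the
continuous function $(F-s\varepsilon I)^{1/2}$, then
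$F-s\varepsilon I-P^TP=\sum_kr_kA_k$ for polynomials $r_k$ with
$|r_k|<\varepsilon$ on $K_\G$. Therefore
$$F=P^TP+\frac12\sum_{k=1}^s
\bigl((\varepsilon+r_k)(I+A_k)+(\varepsilon-r_k)(I-A_k)\bigr).$$
Here $\varepsilon\pm r_k\in T_S$, and $I\pm A_k$ is the square of a symmetric
matrix. So every term lies in $\T_\G$.
\end{proof}

\end{document}
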